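\documentclass{amsart}
\title[Pentagram maps that are not Hamiltonian]{On generalizations of the pentagram map that are not Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb P}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\M{\mathcal M}
\def\OO{\mathcal O}
\def\al{\alpha}
\def\ph{\varphi}
\def\D{\Delta}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{abstract}
In this paper we show that the generalized pentagram maps $T_{I,J}$ are not all Hamiltonian, contrary to a conjecture of Khesin and Soloviev. In every dimension $d\ge3$ we give explicit Diophantine conditions on $I$ and $J$ under which $T_{I,J}$ preserves no nonzero rational Poisson structure on twisted or closed $n$-gons, for all large $n$. Its rational first integrals then depend only on the monodromy. In $\PP^3$ we prove the same for $J=(1,1)$ and all $I=(a,b)$ with $a\ne b$ and $a,b\ge2$. This includes $I=(2,3)$, the simplest map conjectured to be non-integrable.
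\end{abstract}
\maketitle

\section{Introduction}

The pentagram map, introduced by Schwartz in \cite{S}, replaces a planar polygon with the one cut out by its shortest diagonals. The authors of \cite{OST} studied it on projective classes of {\it twisted $n$-gons}, that is, sequences of points with $v_{k+n}=Mv_k$ for a projective transformation $M$, the {\it monodromy}. They found an invariant Poisson structure, proved complete integrability, and identified the continuous limit with the Boussinesq equation.

In \cite{M}, Mar\'i Beffa constructed maps in higher dimensions by intersecting subspaces spanned by vertices, and obtained Adler--Gel'fand--Dickey (AGD) flows as their continuous limits. Khesin and Soloviev (\cite{KS1,KS2}) then introduced the following family. Given tuples of positive integers $I=(i_1,\dots,i_{d-1})$ and $J=(j_1,\dots,j_{d-1})$, and a polygon in $\PP^d$, let
\begin{gather*}
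\ph_k=\la v_k,v_{k+i_1},\dots,v_{k+i_1+\dots+i_{d-1}}\ra,\\
T_{I,J}(v)_k=\ph_k\cap\ph_{k+j_1}\cap\dots\cap\ph_{k+j_1+\dots+j_{d-1}}.
\end{gather*}
They showed that the continuous limit is the second order AGD flow, which is biHamiltonian, and they found Lax representations for several choices of $I$ and $J$. Invariant Poisson structures for integrable members of the family were constructed in \cite{I,IK}. The most general result, that of \cite{IK}, covers the {\it long-diagonal} maps.

Other members of the family appear to be non-integrable. The evidence in \cite{KS3} is numerical, and the simplest example is $T_{(2,3),(1,1)}$ in $\PP^3$. Khesin and Soloviev conjectured there that, integrable or not, all the maps $T_{I,J}$, and even some more general ones, are {\it Hamiltonian}: each preserves a nontrivial Poisson structure. The conjecture is among the open problems collected in \cite[Section 4.3]{BMMT}. The closest rigorous work we know is that of Weinreich \cite{W}. He proved exponential degree growth for some planar skew pentagram maps, which are not of the form $T_{I,J}$, and excluded invariant fibrations for one of them on a surface of symmetric octagons. Degree growth does not decide the conjecture, since a symplectic map can have exponential growth.

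In this paper we disprove the conjecture in every dimension $d\ge3$. Poisson structures are understood to be rational, as are the maps and all the invariant structures mentioned above; they may have any rank and arbitrary poles. In Theorem \ref{main} we give conditions on $I$ and $J$ under which, for all large $n$, no iterate of $T_{I,J}$ preserves a nonzero rational bivector or vector field, and every rational first integral is a function of the monodromy. This holds for both twisted and closed polygons. Up to inverting the map, the conditions ask only that the entries of $I$ be coprime and that $(I,J)$ avoid finitely many hyperplanes. The restriction $d\ge3$ is needed, since the nontrivial planar maps $T_{I,J}$ are long-diagonal. In Theorem \ref{three} we reach the same conclusion for $T_{(a,b),(1,1)}$ whenever $a\neq b$ and $a,b\ge2$. In particular, $T_{(2,3),(1,1)}$ is not Hamiltonian, and it has at most three independent rational integrals on the $3n$-dimensional space of twisted $n$-gons.

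Arithmetic conditions on the indices also arise in \cite{M}. There the positions of the vertices are treated as unknown integers, the incidence relations are expanded, and Vandermonde determinants turn the leading coefficients into Diophantine conditions. In \cite{M} the integers are chosen so that leading coefficients cancel. Here we expand the incidence relations along the orbit of a singularity, and choose the integers so that the extreme coefficients never cancel. The singularity is then not confined. Since the poles of an invariant tensor have high multiplicity all along its orbit, they cannot exist. The principle that long singular orbits obstruct first integrals is due, for maps of the plane, to Falqui and Viallet \cite{FV}; see also \cite{LG}. Our multiplicity estimate is a version of the classical Noether--Fano inequality.

In section 2 we factor $T_{I,J}$ into two dualities and prove that estimate. In section 3 we show that invariant vector and bivector fields without poles vanish. In section 4 we exclude the poles, first in any dimension and then in $\PP^3$. Our methods are algebraic and say nothing about Poisson structures that are merely smooth. They also leave open the case of equal jumps, which we discuss at the end.

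\section{Projective dualities and invariant tensors}

\subsection{Polygons and dualities}

We work over $\mathbb C$; rational objects on real polygons can be complexified. Let $d\ge 3$, let $G=\mathrm{PGL}(d+1)$, and let $\g$ be its Lie algebra. Set $\M=G$ in the twisted case and $\M=\{1\}$ in the closed case. We denote by $X$ the space of pairs $(v,M)$, where $M\in\M$ and $v_{k+n}=Mv_k$, and by $X^*$ the analogous space of sequences of hyperplanes. Points and hyperplanes will be denoted by the same letters as their lifts to vectors and linear forms.

Any $n$ consecutive vertices, together with $M$, identify $X$ with $(\PP^d)^n\times\M$. {\it We always assume that $n$ is larger than a constant depending only on $I$ and $J$.} Each local calculation below involves an interval of indices whose length is bounded in terms of $I$ and $J$, so its vertices are independent variables.

For a set $S\subset\Z$ with $d$ elements, define as in \cite{OST,KS2}
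\[
\al_S(v)_k=\bigwedge_{s\in S}v_{k+s}.
\]
We use the same formula from $X$ to $X^*$ and from $X^*$ to $X$. The nonvanishing in the next lemma comes from a Taylor--Vandermonde calculation of the kind used in \cite{M}.

\begin{lemma}\label{dual}
There are nonzero polynomials $Q^S_i$ of total degree $d^2-1$ in the vertices $v_{i+s-s'}$, $s,s'\in S$, such that
\begin{equation}\label{Q}
\bigwedge_{s\in S}\al_S(v)_{i-s}=Q_i^S(v)\,v_i.
\end{equation}
Let $U_S\subset X$ and $U_S^*\subset X^*$ be the sets where no $Q^S_i$ vanishes. Then $\al_S:U_S\to U^*_{-S}$ is an isomorphism with inverse $\al_{-S}$.
\end{lemma}

\begin{proof}
The $d$ hyperplanes in (\ref{Q}) contain $v_i$, so their product is proportional to $v_i$. The factor is a polynomial because the coordinates of $v_i$ are coprime.

To see that it is nonzero, take $v_k=(1,k,\dots,k^d)$ and identify linear forms with polynomials in $y$ of degree at most $d$. Then $\al_S(v)_k$ is a Vandermonde determinant times $p(y-k)$, where $p(y)=\prod_{s\in S}(y-s)$. By Taylor's formula
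\[
p(y-k)=\sum_{j=0}^d k^j\,\frac{(-1)^jp^{(j)}(y)}{j!},
\]
and the $p^{(j)}$ form a basis. A second Vandermonde determinant now shows that any $d$ of the $\al_S(v)_k$ are independent.

If $v\in U_S$, then (\ref{Q}) says that $\al_{-S}(\al_S(v))=v$. The vertices $v_{k+s}$, $s\in S$, are independent for each $k$, so $\al_S(v)\in U^*_{-S}$. The same argument applies to $-S$.
\end{proof}

From now on
\[
A=\{0,i_1,i_1+i_2,\dots\},\qquad C=-\{0,j_1,j_1+j_2,\dots\},
\]
so that $T=T_{I,J}=\al_C^{-1}\circ\al_A$. Translating $A$ or $C$ composes $T$ with a shift of the indices, which will not affect our arguments.

\subsection{The singular locus of a duality}

We say that $A$ is a {\it Golomb set} if the differences $a-a'$, $a\ne a'$, are all distinct. {\it We assume this in all the proofs that follow.} The arguments of $Q_i^A$ are then the center $v_i$ and $d$ disjoint groups of $d-1$ vertices, one group for each hyperplane in (\ref{Q}).

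Let $Z_k\subset X$ be the locus where the $v_{k+a}$, $a\in A$, are dependent. It is irreducible of codimension two. Let $E_k\subset X^*$ be the hypersurface $Q_k^{-A}=0$.

\begin{lemma}\label{blow}
\begin{enumerate}
\item The polynomials $Q_i^{\pm A}$ are irreducible.
\item Let $v\in Z_k$ be general. Let $\ph_j=\al_A(v)_j$ for $j\not\equiv k \pmod n$, and let $\ph_k$ be a general hyperplane containing the $v_{k+a}$. Then $\al_{-A}$ is regular at $\ph$ and takes it to $v$.
\item If $f$ is regular at the general point of $Z_k$, the order of $f\circ\al_{-A}$ along $E_k$ equals the multiplicity of $f$ along $Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Q^A_i=0$ exactly when some point $u\ne v_i$ satisfies $\det(v_i,u,\text{group})=0$ for each of the $d$ groups. For fixed $v_i$ and $u$, these are irreducible conditions on disjoint sets of variables. Hence the zero set is irreducible. Since $Q_i^A$ is linear in each vertex other than the center, it is irreducible. The same holds for $-A$.

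(2) The $\ph_j$ are defined because distinct translates of $A$ share at most one element. We need the hyperplanes $\ph_{i-a}$, $a\in A$, to be independent for every $i$. If $i\in k+A$, those other than $\ph_k$ are spanned by $v_i$ and disjoint groups of unconstrained vertices, so this is clear.

If $i\notin k+A$, we need $Q_i^A\neq0$ on $Z_k$. This is automatic unless all the $v_{k+a}$ are arguments of $Q^A_i$. In that case two of them lie in different groups. Modulo $v_i$, let the groups be bases of the $d$ coordinate hyperplanes of $\mathbb C^d$. Since $d\ge3$, we can choose the bases so that those two vertices coincide. This is a point of $Z_k$ with $Q_i^A\ne0$.

(3) Consider the variety of pairs $(v,\ph)$ such that $\ph_j(v_{j+a})=0$ for all $j$ and $a$, near the pair in (2). By (2), it projects isomorphically to an open set of $X^*$. Modulo $d-1$ of the vectors $v_{k+a}$, the remaining one has two coordinates $x,y$. These are local equations of $Z_k$, and $\ph_k$ is a line in $\mathbb C^2$ containing $(x,y)$. Thus the projection to $X$ is the blow-up along $Z_k$. Its exceptional divisor lies in $E_k$, and is an open part of it by (1).
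\end{proof}

\subsection{Invariant tensors and their poles}

Let $s\in\{0,1,2\}$. A rational $s$-vector field on the space of projective classes of polygons is a $G$-invariant rational section of $\Lambda^s(TX/\g)$. Here $TX/\g$ is a vector bundle wherever some $d+2$ vertices form a projective frame. The complement of that set has codimension at least two, so the order of a pole along any hypersurface is well defined.

Assume that such a field is preserved by an iterate of $T$. The shift of indices commutes with $T$ and has finite order on projective classes. Hence the field lies in a finite dimensional space $V$ of $s$-vector fields which is stable under $T$ and the shift. We call such a $V$ an {\it invariant space}. The maps $\al_A$ and $\al_C$ carry $V$ to one and the same space $V^*$ of fields on $X^*$.

\begin{definition}
An {\it invariant pair} consists of effective shift-invariant divisors $\D\subset X$ and $\D^*\subset X^*$, all of whose components dominate $\M$, which correspond to each other under both $\al_A:U_A\to U^*_{-A}$ and $\al_C:U_C\to U^*_{-C}$.
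\end{definition}

Assign to each hypersurface dominating $\M$ the largest order of a pole that an element of $V$, or of $V^*$, has along it. The result is an invariant pair, the {\it polar pair} of $V$.

\begin{lemma}\label{noether}
Let the divisors of an invariant pair have degrees $\delta$ and $\delta^*$ in each vertex, and let $m$ be the multiplicity of $\D$ along $Z_0$. If $\delta\ge\delta^*$, then $m\ge \delta/(d+1)$.
\end{lemma}

\begin{proof}
Fix a general $M$ and let $P$ be the equation of $\D$. The polynomial $P\circ\al_{-A}$ has degree $d\delta$ in each vertex. Its divisor is $\D^*$ away from the $E_k$, and its order along each $E_k$ is $m$ by Lemma \ref{blow}. Since $\sum_kE_k$ has degree $d^2-1$ in each vertex, $d\delta\le\delta^*+(d^2-1)m$.
\end{proof}

Exchanging $X$ with $X^*$ and reversing the indices takes invariant pairs to invariant pairs, for the same $A$ and $C$. Therefore, to prove that a pair vanishes, we may assume $\delta\ge\delta^*$ and show that $\delta=0$.

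\section{Invariant tensors without poles}

In this section $V$ is an invariant space whose polar pair is zero. The elements of $V$ and $V^*$ are then regular at every polygon that contains a frame and has general monodromy, and we consider only such polygons. If $s=0$, they are constant on the compact fibers $(\PP^d)^n$, so they are functions of $M$.

For $s=1,2$, we write $\dot v=(\dot v_j)$ for the value of a vector field in $V$, or for the contraction of a bivector in $V$ with a covector. It is defined modulo $\g$. The next lemma is a form of the known fact that a Poisson structure which lifts to a blow-up is tangent to its center (see \cite{P}).

\begin{lemma}\label{tangent}
\begin{enumerate}
\item Assume the vectors $v_{k+a}$, $a\in A$, span a space $\Lambda$ of dimension $d-1$, with relation $\sum\lambda_av_{k+a}=0$. Then $\sum\lambda_a\dot v_{k+a}\in\Lambda$.
\item Assume $d=3$ and $C=\{0,1,2\}$. If $v_k=v_{k+1}$, then $\dot v_k=\dot v_{k+1}$ modulo $v_k$.
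\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it is enough to consider general points of these loci.

(1) Take $\ph$ as in Lemma \ref{blow}(2). The fields in $V^*$ are regular at $\ph$, so $\dot v$ is the image of a tangent vector $\dot\ph$ under $\al_{-A}$. Differentiating $\ph_k(v_{k+a})=0$, we get
\[
\ph_k\Big(\sum\lambda_a\dot v_{k+a}\Big)=-\dot\ph_k\Big(\sum\lambda_av_{k+a}\Big)=0.
\]
This holds for a general hyperplane $\ph_k$ containing $\Lambda$, which proves the claim.

(2) Let $\ell$ be a general line through $v_k$. Put $\ph_{k-1}=\la v_{k-1},\ell\ra$, $\ph_k=\la\ell,v_{k+2}\ra$, and $\ph_j=\al_C(v)_j$ otherwise. For every $j$ the planes $\ph_{j-2},\ph_{j-1},\ph_j$ meet only at $v_j$. Hence $\al_{-C}$ is regular at $\ph$ and takes it to $v$. As before, $\dot v_k-\dot v_{k+1}$ lies in $\ph_{k-1}\cap\ph_k=\ell$, and $\ell$ was general.
\end{proof}

\begin{proposition}\label{nopoles}
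Let $s=1$ or $2$, and assume the polar pair of $V$ is zero. If the entries of $I$ have greatest common divisor one, or if $d=3$ and $J=(1,1)$, then $V=0$.
\end{proposition}

\begin{proof}
Call the translates of $A$ {\it links}. In the second case, call the pairs $\{k,k+1\}$ links as well. There is a constant $\rho\ge\max A$ such that any $i$ and $i+1$ are joined by a chain of overlapping links inside $[i,i+\rho]$, and also by one inside $[i+1-\rho,i+1]$. In the second case this is trivial. In the first, it holds because each of the sets $A$ and $\max A-A$ generates a semigroup containing two consecutive integers.

Call $S\subset \Z$ {\it sparse} if it has $d+3$ elements whose mutual distances modulo $n$ exceed $3\rho$, and put $\tilde S=S+n\Z$. The links that avoid $\tilde S$ connect all of $\Z\setminus\tilde S$. Indeed, they connect consecutive integers outside $\tilde S$ by the choice of $\rho$. They also jump over each element of $\tilde S$, since $A$ is not an interval.

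Let $\pi\in V$ and let $S$ be sparse. If $s=1$, let $\dot v=\pi$. If $s=2$, let $\dot v=\pi(df,\cdot)$, where $f$ is a rational projective invariant of the vertices $v_j$, $j\in S$. We claim that $\dot v=0$ modulo $\g$.

Fix general values of $M$ and of these $d+3$ vertices. The remaining vertices range over $Y=(\PP^d)^{n-d-3}$. The fixed vertices contain a frame, so $(TX/\g)|_Y$ is the sum of $TY$ and a trivial bundle, and $\dot v$ is a regular section of it. Regular functions on $Y$ are constant, and regular vector fields on $Y$ are sums of projective vector fields on the factors. Hence $\dot v$ has a representative in which $\dot M$ and the $\dot v_j$, $j\in\tilde S$, are constant, while
\[
\dot v_i=r_iv_i\quad(i\notin\tilde S)
\]
with constant $r_i\in\g$. The relation $v_{i+n}=Mv_i$ shows that this form holds on all of $\Z$, and not only on one period.

Take $i\ne j$ in a link, all of whose elements except possibly $j$ lie outside $\tilde S$, and set $v_i=v_j$. For a translate of $A$, Lemma \ref{tangent}(1) places $\dot v_i-\dot v_j$ in the span of $v_j$ and of $d-2$ general vertices on which it does not depend. Thus $\dot v_i=\dot v_j$ modulo $v_j$. For a pair, the same follows from Lemma \ref{tangent}(2). We conclude that $r_i=r_j$ if $j\notin\tilde S$, and that $\dot v_j=r_iv_j$ if $j\in\tilde S$. By connectedness, a single element of $\g$ gives $\dot v$ at every vertex. This proves the claim, and the proposition for $s=1$.

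For $s=2$ it remains to see that the covectors $df$, for all sparse $S$, span the dual of $TX/\g$ at a general polygon. A tangent vector annihilated by all of them agrees on each sparse set with an element of $\g$. Choose a sparse $S_0$ whose mutual distances exceed $6\rho$. Any $i\in\Z$ can replace a suitable element of $S_0$ to give a sparse set. The two sets share $d+2$ vertices, so they determine the same element of $\g$. The tangent vector therefore lies in $\g$.
\end{proof}

\section{Non-Hamiltonian generalizations of the pentagram map}

To exclude poles we follow the backward orbit of $W_0=Z_0$. Define
\[
W_{t+1}=\al_C(W_t)\subset X^*\quad(t\text{ even}),\qquad W_{t+1}=\al_{-A}(W_t)\subset X\quad(t\text{ odd}).
\]
We say that $W_{t+1}$ is {\it defined} if $W_t$ meets $U_C$, respectively $U^*_{-A}$, and we then take the closure of the image. As long as this happens, the divisors of an invariant pair have the same multiplicity $m$ along all the $W_t$.

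We will need the first order expansion of an intersection. A covector at a polygon $u$ has a component $\xi_j$ at each vertex, which is a linear form vanishing on $u_j$. Its left and right {\it ends} are the least and the greatest $j$ with $\xi_j\ne0$. If a point $u$ is the intersection of $d$ independent hyperplanes $w_b$, and $\xi=\sum\xi^bw_b$, then differentiating $w_b(u)=0$ gives
\begin{equation}\label{expand}
\xi(\dot u)=-\sum_b\xi^b\,\dot w_b(u).
\end{equation}
Thus the pull-back of $\xi$ has as its component at $w_b$ a multiple of $u$. This component is nonzero exactly when $\xi$ is independent of the other $d-1$ hyperplanes.

\subsection{A family in every dimension}

Let $L$ and $L'$ be the diameters of $A$ and $C$, that is, the sums of the entries of $I$ and of $J$. Our Diophantine conditions are
\begin{equation}\label{dio}
A\text{ is a Golomb set},\qquad (A-A)\cap(C-C)=\{0\},\qquad L'\le L.
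\end{equation}
The first two say that the sums of consecutive entries of $I$ are distinct from each other and from the sums of consecutive entries of $J$. Passing to $T^{-1}$ exchanges $A$ and $C$.

\begin{proposition}\label{nopairs}
If (\ref{dio}) holds, every invariant pair is zero.
\end{proposition}

\begin{proof}
Let $\kappa=2d+3$ and $N=\kappa^2$. We only use $W_t$ for $t\le2N$.

Call a set of indices {\it small} if it has at most $d^2-d+1$ elements and diameter at most $2L$. The arguments of each $Q_i^{\pm A}$ and $Q_i^{\pm C}$ form a small set. Suppose that, at the general point of an irreducible variety, no nonzero conormal covector is supported on a small set. By generic smoothness, the variety then projects dominantly to the vertices indexed by any small set. Hence no nonzero polynomial in those vertices vanishes on it.

{\it Step 1: the variety $W_1$.} By (\ref{dio}), the $d^2$ integers $a-c$ are distinct. Let $W\subset X^*$ be the closure of the locus where the $d$ points $v_a=\bigcap_{c\in C}\ph_{a-c}$, $a\in A$, are defined and dependent. We parametrize it by choosing these points first, and then $d$ general hyperplanes through each. So $W$ is irreducible of codimension two.

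At a general point, the $v_a$ span a space $\Lambda$ of dimension $d-1$, with a relation $\sum\lambda_av_a=0$ in which all $\lambda_a\neq0$. The conormal covectors are the pull-backs of $(\lambda_a\psi)_{a\in A}$, where $\psi$ lies in the two-dimensional space $\Lambda^\perp$. For each $a$, write $\psi=\sum_c\psi^{a,c}\ph_{a-c}$. By (\ref{expand}), the component at $a-c$ is $-\lambda_a\psi^{a,c}v_a$. The bases $(\ph_{a-c})_c$ are general and independent of each other, so the $d^2$ functionals $\psi\mapsto\psi^{a,c}$ are nonzero and pairwise non-proportional on $\Lambda^\perp$.

A nonzero conormal covector therefore has at least $d^2-1>d^2-d+1$ nonzero components. Hence $W$ meets $U^*_{-C}$ and $U^*_{-A}$. Its image under $\al_{-C}$ has codimension two and lies in $Z_0$, so it equals $Z_0$. Thus $W_1=W$ is defined.

The right end of a nonzero conormal covector of $W_1$ is one of the two largest elements of $A-C$, and its left end is one of the two smallest. The ends are more than $L$ apart. To see this, take $c<c'<c''$ in $C$: the support contains one of the two disjoint pairs $\{L-c,-c'\}$ and $\{L-c',-c''\}$.

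{\it Step 2: the ends never cancel.} Let $u^t$ be the general polygon of $W_t$. Then $u^t_j=\bigwedge_{b\in B_t}u^{t+1}_{j+b}$, where $B_t=A$ for odd $t$ and $B_t=-C$ for even $t$. We prove the following by induction, for every nonzero conormal covector $\xi$ of $W_t$, $t\ge1$.
\begin{enumerate}
\item[(a)] The support of $\xi$ is not small.
\item[(b)] At each end $r$, the component $\xi_r$ is a multiple of one of the hyperplanes $u_j^{t-1}$ with $r\in j+B_{t-1}$.
\end{enumerate}
Both hold for $t=1$. If they hold for $t$, then $W_{t+1}$ is defined by (a). Let $r$ be the right end of $\xi$, and let $\beta=\max B_t$. The pull-back of $\xi$ vanishes beyond $r+\beta$, and only $\xi_r$ contributes at $r+\beta$. By (\ref{expand}), the component there is a multiple of $u^t_r$, and it is nonzero provided that
\begin{equation}\label{front}
u^{t-1}_j\wedge\bigwedge_{b\in B_t\setminus\{\beta\}}u^{t+1}_{r+b}\neq0.
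\end{equation}
Write each of these $d$ hyperplanes as the span of $u^t_r$ and $d-1$ other vertices of $u^t$. The left side of (\ref{front}) becomes a polynomial in a small set of vertices.

This polynomial is not identically zero. The last $d-1$ factors are independent by Lemma \ref{dual}. By (\ref{dio}), the $d-1$ additional vertices of the first factor do not occur in them. So (\ref{front}) follows from (a). The left end is treated in the same way.

The ends thus move by $\max B_t$ and $\min B_t$, and (b) holds for $t+1$. Since $B_1=A$, the ends are more than $2L$ apart from $t=2$ on, which gives (a).

{\it Step 3: many general points.} For $t=2,4,\dots,2N$, shift the indices of $W_t$ so that its two possible right ends are $0$ and $-g$, and call the result $W'_t$. It is defined by equations in vertices $v_{l_t},\dots,v_0$, and its two possible left ends are $l_t$ and $l_t+g'$. The numbers $g,g'\le L$ do not depend on $t$, and $l_{t+2}=l_t-L-L'$.

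Let $v_0$ and $v_{-g}$ move along lines $\ell$ and $\ell'$, put $\Sigma=\ell\times\ell'$, and let $x$ denote the remaining coordinates. At a general point of $W_t'$, exactly one conormal direction has zero component at $0$, and it has a nonzero component at $-g$. Hence general lines through $v_0$ and $v_{-g}$ give a surface transversal to $W_t'$. Transversal intersections persist under perturbation. So, for general $\ell,\ell',x$, the surface $\Sigma\times\{x\}$ meets each $W'_t$ transversally at a general point $z_t(x)$ of $W'_t$, which is locally an analytic function of $x$.

No nonzero conormal covector of $W'_t$ vanishes at both $l_t$ and $l_t+g'$. Moving those two vertices therefore moves $z_t$ in all directions of $\Sigma$. It does not move $z_{t'}$ for $t'<t$, since $l_t+g'<l_{t'}$. It follows that $x\mapsto(z_2,z_4,\dots,z_{2N})$ is a submersion to $\Sigma^N$. We may thus assume that the $z_t$ are $N$ general points of $\Sigma\cong\PP^1\times\PP^1$.

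{\it Step 4: conclusion.} Take an invariant pair with $\delta\ge\delta^*$. For general $\ell,\ell',x$, the divisor $\D$ cuts on $\Sigma$ a curve of bidegree $(\delta,\delta)$, with multiplicity at least $m$ at each $z_t$. Curves of bidegree $(\kappa,\kappa)$ form a projective space of dimension $\kappa^2+2\kappa>N$. So infinitely many irreducible ones pass through the $N$ general points, and we choose one that is not contained in $\D$. B\'ezout's theorem and Lemma \ref{noether} give
\[
2\kappa\delta\ge Nm\ge\frac{\kappa^2\delta}{d+1}.
\]
Since $\kappa>2(d+1)$, we conclude that $\delta=0$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge3$. Assume that (\ref{dio}) holds and that the entries of $I$ have greatest common divisor one. Then, for all sufficiently large $n$, the following hold on projective classes of twisted $n$-gons, and on projective classes of closed $n$-gons.
\begin{enumerate}
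\item No iterate of $T_{I,J}$ preserves a nonzero rational bivector or vector field. In particular, $T_{I,J}$ has no nonzero invariant rational Poisson structure.
\item Every rational function preserved by an iterate of $T_{I,J}$ is a function of the monodromy. In the closed case it is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The field or function lies in an invariant space, whose polar pair is zero by Proposition \ref{nopairs}. The results of section 3 now apply.
\end{proof}

The hypotheses can be met in every dimension $d\ge 3$. For example, take $J=(1,\dots,1)$, $i_1=d$, $i_2=d+1$, and let each further entry of $I$ exceed the sum of the previous ones.

\subsection{The $\PP^3$ case}

We now let $I=(a,b)$ with $a\ne b$, and $J=(1,1)$. We may take $C=\{0,1,2\}$. Conditions (\ref{dio}) hold if $a,b\ge3$. They fail for $I=(2,b)$, and we will see that Proposition \ref{nopairs} fails too. Until Theorem \ref{three} we assume
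\[
A=\{0,2,q\},\qquad q=b+2\ge5.
\]
Let $D_k\subset X$ be the hypersurface where $v_k,v_{k+1},v_{k+2},v_{k+q}$ are dependent, and let $D^*_k\subset X^*$ be the one where $\ph_{k-q},\ph_{k-2},\ph_{k-1},\ph_k$ are dependent.

If $\ph=\al_C(v)$, the equation of $D_k$ reads $\ph_k(v_{k+q})=0$, so $\al_C$ takes $D_k$ to $D^*_{k+q}$. If $\ph=\al_A(v)$, it reads $\ph_k(v_{k+1})=0$, so $\al_A$ takes $D_k$ to $D^*_{k+1}$. Hence $D=\sum D_k$ and $D^*=\sum D^*_k$ form an invariant pair, of degree $4$ in each vertex. Since $W_0\subset D_0$, each $W_t$ that is defined is a hypersurface in one of the $D_k$ or $D_k^*$. We call that one its {\it carrier}.

\begin{lemma}\label{barrier}
Let $t$ be even, $2\le t\le2q+8$, and put
\[
k=(q-1)t/2,\qquad l=-t,\qquad r=k+\min(t/2+2,\,q-1).
\]
Then $W_t$ is defined, and near its general point it is cut out in $D_k$ by a function $F(v_l,\dots,v_r)$. The components of $dF$ at $l$ and $r$ are nonzero multiples of the planes $\la v_l,v_{l+2},v_{l+q}\ra$ and $\la v_{r-q},v_{r-q+2},v_r\ra$.
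\end{lemma}

\begin{proof}
Say that $W_t$ {\it depends} on a vertex not involved in its carrier if that vertex cannot be moved freely within $W_t$. We repeatedly use the following remark.

\smallskip
$(*)$ If a polynomial vanishes on $W_t$ but not on its carrier, then it involves every vertex on which $W_t$ depends.
\smallskip

\noindent Indeed, $W_t$ is then a component of the zero set of the polynomial in the carrier. Note also that $v\in U_C$ whenever no four consecutive vertices are dependent.

We first pass from $t$ to $t+2$, and treat $t=2$ at the end.

{\it From vertices to planes.} The variety $W_t$ depends on $v_l$ and $v_r$, and $r-l\ge q+4$. By $(*)$, any four vertices whose indices differ by at most $q$ are independent, except those of $D_k$. Hence $W_{t+1}$ is defined. Moreover $v_{l+1}\notin\la v_l,v_{l+2},v_{l+q}\ra$ and $v_{r-1}\notin\la v_{r-q},v_{r-q+2},v_r\ra$.

Substitute $v_j=\ph_{j-2}\cap\ph_{j-1}\cap\ph_j$ in $F$, and put $p=l-2$ and $h=k+q-1$. Moving $\ph_p$ moves $v_l$ along the line $v_lv_{l+1}$, and moving $\ph_r$ moves $v_r$ along $v_{r-1}v_r$. So $W_{t+1}$ is cut out in $D^*_{h+1}$ by a function $F(\ph_p,\dots,\ph_r)$, whose differential has as end components nonzero multiples of the points
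\[
P_-=\ph_p\cap\ph_{p+1}\cap\ph_{p+2},\qquad P_+=\ph_{r-2}\cap\ph_{r-1}\cap\ph_r.
\]

The variety $W_{t+1}$ depends on $\ph_p$. It also depends on $\ph_{p+1}$ and $\ph_{p+2}$: otherwise the direction $P_-$ of its conormal at $\ph_p$ would stay fixed while a plane containing it moves freely. The arguments of $Q_j^{-A}$ have indices
\begin{equation}\label{supp}
j+\{0,\pm2,\pm(q-2),\pm q\},
\end{equation}
and this set contains no three consecutive integers. By $(*)$, $W_{t+2}$ is defined. By $(*)$ again, any four planes that do not include all of $\ph_p,\ph_{p+1},\ph_{p+2}$ are independent, except those of $D^*_{h+1}$.

{\it From planes to vertices.} Now $v$ denotes the general polygon of $W_{t+2}\subset D_h$, so that
\[
\ph_j=\la v_j,v_{j+2},v_{j+q}\ra,\qquad v_j=\ph_j\cap\ph_{j-2}\cap\ph_{j-q}.
\]
Moving $v_p$ rotates $\ph_p$ about the line $v_{p+2}v_{p+q}$, and changes no other argument of $F$. This line meets $\ph_{p+2}$ only at $v_{p+2}$, because $\ph_p,\ph_{p+2},\ph_{p+q-2},\ph_{p+q}$ are independent. Also $v_{p+2}\ne P_-$, because $\ph_{p+2-q}$ is unconstrained. Hence the line misses $P_-$, and (\ref{expand}) gives the claim at the left end.

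Assume $r<h$. Moving $v_{r+q}$ rotates $\ph_r$ about $v_rv_{r+2}$. This line meets $\ph_{r-2}$ only at $v_r$, because $\ph_{r+2-q},\ph_{r-2},\ph_r,\ph_{r+2}$ are independent. Also $v_r\ne P_+$, because $\ph_{r-q},\ph_{r-2},\ph_{r-1},\ph_r$ are independent. The new right end is therefore $r+q=h+(r-k)+1$, as claimed.

Assume $r=h$. The points $v_h,v_{h+1},v_{h+2}$ lie in $\ph_h$, and they are not collinear. Indeed, $v_{h+1}\in\ph_{h-1}$ while $v_h\notin\ph_{h-1}$; and $v_{h+2}$ is cut by the unconstrained plane $\ph_{h+2}$ on the line $\ph_h\cap\ph_{h+2-q}$, which misses $v_h$. On $D_h$ we may therefore substitute $\ph_h=\la v_h,v_{h+1},v_{h+2}\ra$ in $F$. The last vertex that occurs is then $v_{h+q-1}$. Moving it rotates $\ph_{h-1}$ about $v_{h-1}v_{h+1}$, and we must show that this changes $F$ to first order.

The function $F$ depends on $\ph_h$ only through $P_+$, with nonzero derivative. So $F=0$ can be written locally as $\ph_h(P)=0$, where $P$ is a point of $\ph_{h-2}\cap\ph_{h-1}$ determined by $\ph_p,\dots,\ph_{h-1}$. On $W_{t+1}$ we have $P=P_+$. The axis $v_{h-1}v_{h+1}$ meets $\ph_h$ only at $v_{h+1}$, because $\ph_{h-1-q},\ph_{h-3},\ph_{h-1},\ph_h$ are independent. Also $v_{h+1}\ne P$, because $\ph_{h+1-q},\ph_{h-2},\ph_{h-1},\ph_h$ are independent. Thus $P$ is off the axis, and its velocity under the rotation satisfies
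\[
\ph_{h-1}(\dot P)=-\dot\ph_{h-1}(P)\ne0.
\]
Now replace $\ph_h$ by $\ph_h+\epsilon\ph_{h-1}$. The polygon stays in $W_{t+1}$, and neither the axis nor $\dot P$ changes. Hence $\ph_h(\dot P)$ is not identically zero on $W_{t+1}$. The new right end is $h+q-1$, as claimed.

{\it The case $t=2$.} On $W_0$ the points $v_0,v_2,v_q$ are collinear. In general no four consecutive vertices are dependent, so $W_1$ is defined. It is cut out in $D_q^*$ by the collinearity, in the plane $\ph_0$, of three points:
\[
P_-=\ph_{-2}\cap\ph_{-1}\cap\ph_0,\qquad P_+=\ph_0\cap\ph_1\cap\ph_2,
\]
and the common point $O$ of $\ph_0,\ph_{q-2},\ph_{q-1},\ph_q$. None of the planes $\ph_{\pm1},\ph_{\pm2}$ contains the line $P_-P_+$. Moving any one of them therefore destroys the collinearity to first order, and $W_1$ depends on all four.

No set (\ref{supp}) contains $\{\pm1,\pm2\}$, so $W_2$ is defined by $(*)$. Likewise, any four planes that include $\ph_0$ are independent, except those of $D_q^*$. Under $\al_{-A}$, the point $O$ becomes the vertex $v_q$, which stays fixed when $v_{-2}$ or $v_{q+2}$ moves. The arguments for the left end and for the case $r<h$ now apply with $p=-2$ and $r=2$, since every quadruple they use contains $\ph_0$. They give the ends $-2$ and $q+2$.
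\end{proof}

\begin{proposition}\label{nopolesD}
For $I=(2,b)$, $b\ge3$, and $J=(1,1)$, the polar pair of every invariant space is zero.
\end{proposition}

\begin{proof}
Take the eight even values of $t$ from $2q-6$ to $2q+8$, and shift each $W_t$ so that its carrier is $D_0$. By Lemma \ref{barrier} we obtain eight hypersurfaces $W'_t$ of $D_0$. They are distinct, since their left ends differ, and they all depend on $v_{q-1}$. Starting at a general point of $D_0$, move $v_{q-1}$ along a general line. The resulting line $\ell\subset D_0$ meets the $W'_t$ at eight distinct points, each general in its $W_t'$.

First we show that every invariant pair is a multiple of $(D,D^*)$. After subtracting such a multiple, we may assume that $\D$ does not contain $D_0$ and $\D^*$ does not contain $D_0^*$. The symmetry at the end of section 2 exchanges $D$ and $D^*$, so we may also assume $\delta\ge\delta^*$. Intersecting with $\ell$ and using Lemma \ref{noether}, we get $\delta\ge8m\ge2\delta$. Hence $\delta=0$.

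The polar pair of $V$ is therefore $(eD,eD^*)$. Suppose $e\ge1$, and let $R$ be the equation of $D$. For $\pi\in V$, the product $R^e\pi$ is a regular section of $\Lambda^s(TX/\g)\otimes\OO(eD)$ over general monodromies.

Write $\pi$ in projectively invariant local coordinates at the general point of $Z_0$. After composition with $\al_{-A}$ its coefficients are regular along $E_0$, because the coordinates are regular there and $V^*$ has no pole on $E_0$. Since $R$ vanishes on $Z_0$, Lemma \ref{blow}(3) shows that $R^e\pi$ has multiplicity at least $e$ along $Z_0$. Both $V$ and $D$ are preserved by $T$ and the shift, so the same holds along each $W'_t$.

Thus $R^e\pi$ has at least $8e$ zeros on $\ell$. On the other hand, $(TX/\g)|_\ell$ is the sum of $\OO(2)\oplus\OO(1)^2$ and a trivial bundle. So $R^e\pi|_\ell$ is a section of a sum of line bundles of degree at most $4e+3<8e$, and it vanishes. Hence $R^e\pi$ vanishes on $D_0$ for every $\pi\in V$, contradicting the definition of $e$.
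\end{proof}

\begin{theorem}\label{three}
Let $a,b\ge2$ and $a\ne b$. For all sufficiently large $n$, the conclusions of Theorem \ref{main} hold for the map $T_{(a,b),(1,1)}$ on twisted and on closed $n$-gons in $\PP^3$.
\end{theorem}

\begin{proof}
Reversing the order of the vertices exchanges $a$ and $b$, so we may assume $a<b$. The polar pair of an invariant space is zero, by Proposition \ref{nopairs} if $a\ge3$ and by Proposition \ref{nopolesD} if $a=2$. The results of section 3 apply because $J=(1,1)$.
\end{proof}

If $a\ne b$ and one of them equals $1$, the map is a dented or deep-dented map of \cite{KS2}. Its inverse is long-diagonal, and by \cite{IK} every long-diagonal map has an invariant Poisson structure on twisted polygons. Thus, for $a\ne b$ and large $n$, the map $T_{(a,b),(1,1)}$ on twisted $n$-gons is Hamiltonian exactly when $\min(a,b)=1$.

When $a=b$ the set $A$ is not a Golomb set, and Lemma \ref{blow} no longer describes the singularities. The value $a=1$ gives a shift, and $a=2$ gives the integrable short-diagonal map of \cite{KS1}. We have no proof for the remaining values, but we expect the following.

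\begin{conjecture}
For $a\ge3$ and all sufficiently large $n$, the map $T_{(a,a),(1,1)}$ preserves no nonzero rational Poisson structure on projective classes of twisted $n$-gons in $\PP^3$.
\end{conjecture}

\end{document}
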